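\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A tight lower bound for the minimum nested polygon problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of nesting a polygon with the least number $k$ of vertices between two convex polygons that have $n$ vertices in total.
An $O(n\log k)$ algorithm has been known since 1985, and a polygon with at most one extra vertex can be found in linear time.
We prove that the exact problem requires $\Omega(n\log k)$ time on algebraic computation trees, although both polygons are given in boundary order.
The same bound holds for randomized trees with the four arithmetic operations and two-sided error.
To our knowledge, no superlinear lower bound was previously known.
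\end{abstract}

\section{Introduction}
Nesting a polygon with few vertices between two convex polygons is a basic way to simplify a convex shape within a tolerance.
It is also the geometric form of computing the restricted nonnegative rank of a rank-three matrix \cite{GG}.
Aggarwal, Booth, O'Rourke, Suri and Yap \cite{ABOSY} showed that a greedy walk around the inner polygon, which takes linear time, uses at most one vertex too many.
They found the exact optimum $k$ in $O(n\log k)$ time on a real random access machine.
Wang \cite{Wang} obtained $O(n\log n)$ time for simple polygons.
As far as we know, it has remained open whether the logarithmic factor can be removed. We prove that it cannot.

Lower bounds of order $n\log n$ are known for two related problems.
Edelsbrunner and Preparata \cite{EP} proved one for separating two unordered point sets by a convex polygon.
De Berg, Conradi, van der Hoog and Rotenberg \cite{BCHR} proved one for the contiguous art gallery problem, by encoding set disjointness in a nonconvex polygon.
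Our input consists of two convex chains that are already sorted, so the disorder has to be placed elsewhere.

Sections \ref{Definitions} and \ref{Chords} state the problem and recall the chord maps used by the known algorithm.
Sections \ref{Gain} and \ref{Building} construct hard instances.
Sections \ref{Deterministic} and \ref{Randomized} treat the two models of computation, and Section \ref{Result} states the theorem.

\section{Problem definition}\label{Definitions}
A polygon is a closed region of the plane.
\begin{definition}
A nested pair consists of convex polygons $P\subset Q$, each given by the counterclockwise list of its vertices.
Denote by $\kappa(P,Q)$ the least number of vertices of a convex polygon $R$ with $P\subset R\subset Q$.
\end{definition}
Nonconvex polygons $R$ would not lower this number, since $R$ can be replaced by its convex hull.
\begin{definition}
An algebraic computation tree has computation nodes, branching nodes and leaves.
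A computation node applies one of $+,-,\times,/,\sqrt{\phantom{x}}$ to inputs, real constants or earlier values.
A branching node tests the sign of such a value and has three children. A leaf answers yes or no.
A tree without square roots is called rational.
\end{definition}
\begin{definition}
A randomized tree of depth $T$ is a probability distribution on rational trees of depth at most $T$.
It decides a problem if on every valid input it errs with probability at most $1/3$.
\end{definition}
The problem is to bound from below the depth needed to decide whether $\kappa(P,Q)\le k$.
A tree may depend on $k$ and on the lengths of the two lists.
Its operations must be defined, and its answer is judged, only on nested pairs.

\section{The chain of chords}\label{Chords}
Fix $k\ge3$. Let $K$ be a regular $k$-gon centred at the origin, with vertices $v_i$ in counterclockwise order and indices modulo $k$.
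Parametrize its open sides by
$$a_i(x)=\frac{v_i+(1+x)v_{i+1}}{2+x},\qquad x>-1.$$
Let $m_i=a_i(0)$ be the midpoints of the sides, and let $M$ be their convex hull.
The directed line from $a_{i-1}(x)$ to $a_i(x')$ is called the chord $(i;x,x')$. It has the corner $v_i$ strictly on its right.
For $\sigma>0$ and $\tau<1$ define the point
$$p_i(\sigma,\tau)=\frac{\sigma v_{i-1}+(\sigma+1-\tau)v_i+v_{i+1}}{2\sigma+2-\tau}.$$
In particular, $p_i(\sigma,0)=(\sigma m_{i-1}+m_i)/(\sigma+1)$ lies in the relative interior of a side of $M$.

\begin{lemma}\label{ChordLemma}
The point $p_i(\sigma,\tau)$ lies on or to the left of the chord $(i;x,x')$ if and only if
\begin{equation}\label{ChordIneq}
\frac{x'}{1+x'}\le\sigma x+\tau .
\end{equation}
It lies on the chord exactly when equality holds.
\end{lemma}
\begin{proof}
Let $(\alpha,\beta,\gamma)$ be barycentric coordinates with respect to $v_{i-1},v_i,v_{i+1}$.
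The affine function $(1+x)\alpha-\beta+\gamma/(1+x')$ vanishes at $a_{i-1}(x)$ and $a_i(x')$ and equals $-1$ at $v_i$.
Hence it is positive exactly on the left of the chord.
At $p_i(\sigma,\tau)$ it equals $\bigl(\sigma x+\tau-x'/(1+x')\bigr)/(2\sigma+2-\tau)$.
\end{proof}

Put $H(w)=w/(1-w)$ for $w<1$. When $\sigma x+\tau<1$, inequality (\ref{ChordIneq}) reads $x'\le H(\sigma x+\tau)$.
So the farthest chord that leaves several given points on its left is described by a monotone piecewise fractional linear map $x\mapsto x'$.
Such maps, and the reduction of nesting to a test of the form $F(x)\ge x$ for their composition $F$, come from \cite{ABOSY}; see also \cite{RSZ}.

Composing the $k$ maps merges their $k$ sorted lists of breakpoints.
We show that the test is as expensive as this merge.
We make every map close to the identity, so that composing the maps nearly amounts to adding their deviations from the identity.
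The sum is a parabola minus a convex piecewise linear function, and the breakpoints of this function can be prescribed.

\section{Formal properties of the gain function}\label{Gain}
Fix an integer $r\ge1$. Put $N=kr$, $J=\{1,\dots,k\}\times\{1,\dots,r\}$ and $I=[\frac12,N+\frac12]$.
Let $B$ be the box of all $y\in\mathbb{R}^J$ with
$$(b-1)k+\tfrac34\le y_{i,b}\le bk+\tfrac14,\qquad (i,b)\in J .$$
For $y\in B$ all coordinates are interior to $I$, and $y_{i,1}<\dots<y_{i,r}$ for each $i$.
Let $\Pi$ be the set of points of $B$ whose coordinates are $1,\dots,N$ in some order. Then
\begin{equation}\label{Count}
|\Pi|=(k!)^r\ge(k/3)^N .
\end{equation}
\begin{definition}
The gain function of $y\in B$ and its maximum are
$$g_y(u)=\frac{u(u-1)}2-\sum_{j\in J}(u-y_j)^+,\qquad G(y)=\max_{u\in I}g_y(u),$$
where $z^+=\max(z,0)$.
\end{definition}
The function $G$ is continuous on $B$.
On an interval with no coordinate of $y$ in its interior, $g_y$ is a quadratic with leading coefficient $\frac12$.

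\begin{lemma}\label{NearPermutation}
Let $\pi\in\Pi$, let $\zeta_1,\dots,\zeta_N\in[-\frac14,\frac14]$, and put $y_j=\pi_j+\zeta_{\pi_j}$.
Then $y\in B$, and $G(y)$ is the largest of the numbers
$$-\frac18,\qquad -\frac18+\sum_{l=1}^N\zeta_l,\qquad
\frac{\zeta_l+\zeta_l^2}{2}+\sum_{l'<l}\zeta_{l'}\quad(1\le l\le N).$$
\end{lemma}
\begin{proof}
Membership in $B$ is immediate. The coordinates of $y$ in increasing order are $l+\zeta_l$.
Where exactly $l$ of them are smaller than $u$, we have
$$g_y(u)=\frac{(u-l)(u-l-1)}2+\sum_{l'\le l}\zeta_{l'} .$$
Each piece is convex, so the maximum is attained at an end of $I$ or at some $l+\zeta_l$.
The listed numbers are the values at these points.
\end{proof}

Consider the signed area
$$A(y)=-\int_0^{N+1}g_y(u)\,du=\frac12\sum_{j\in J}(N+1-y_j)^2-\int_0^{N+1}\frac{u(u-1)}2\,du .$$
The formula in the last proof gives $A(\pi)=(N+1)/12$ for $\pi\in\Pi$. Define the compact set
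$$D=\Big\{y\in B\ \Big|\ \sum_{j\in J}y_j\le\frac{N(N+1)}2,\quad A(y)\le\frac{N+2}{12}\Big\}.$$
Membership in $D$ can be tested with $O(N)$ operations.

\begin{lemma}\label{Ties}
If $y\in D$ has two equal coordinates, then $G(y)>0$.
\end{lemma}
\begin{proof}
Suppose that $g_y\le0$ on $I$. On $[0,\frac12]$ we have $g_y(u)=u(u-1)/2\le0$.
On $[N+\frac12,N+1]$ the function is convex, and $g_y(N+1)=\sum_j y_j-N(N+1)/2\le0$.
Hence $g_y\le0$ on all of $[0,N+1]$.

The distinct coordinates of $y$ cut $[0,N+1]$ into at most $N$ intervals.
On such an interval $[s,s+d]$ we have $g_y(u)\le(u-s)(u-s-d)/2$, because the difference of the two sides is affine and is nonpositive at both ends.
This interval therefore contributes at least $d^3/12$ to $A(y)$. By convexity of the cube,
$$12A(y)\ge\frac{(N+1)^3}{N^2}>N+3,$$
contrary to $y\in D$.
\end{proof}

\section{Building the polygons}\label{Building}
\subsection{The general scheme}
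We build a fixed polygon $Q$ and, for $y\in B$ and small $\delta>0$, a polygon $P(y,\delta)$.
Both are close to $M$. This forces every nested $k$-gon to be close to $M$ as well, and the remaining freedom is governed by $g_y$.

Put $\theta=1/(10k)$, so that $(1-\theta)^k\ge0.9$ and $(1+\theta)^k\le1.2$.
Fix $\xi\in(0,\frac1{100})$ such that $|H'(w)-1|\le\theta/2$ for $|w|\le10\xi$.

\begin{lemma}\label{Frame}
For every sufficiently small $\eta>0$ the following statements hold for the polygon $Q=K\cap(1+\eta)M$.
\begin{enumerate}
\item[(a)] $Q$ has $2k$ vertices.
\item[(b)] If a convex polygon $R$ has at most $k$ vertices and $(1-\eta)M\subset R\subset Q$, then $R$ has exactly $k$ vertices and is contained in a polygon with vertices $a_1(x_1),\dots,a_k(x_k)$, where all $|x_i|\le\xi$.
\item[(c)] $\langle p_{i'}(\sigma,0),m_i\rangle<(1-\eta)|m_i|^2$ for all $i,i'$ and all $\sigma\in\{\frac12,1,2\}$.
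\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each $m_i$ is interior to $(1+\eta)M$. For small $\eta$ the midpoint of each side of $(1+\eta)M$ is interior to $K$.
So each of the $2k$ sides of these two polygons contains a side of $Q$.

(b) Suppose there are counterexamples $R$ for a sequence of values $\eta\to0$.
List the vertices of each as $k$ points, with repetitions if needed, and pass to a subsequence on which the lists converge.
The convex hull of the $k$ limits is $M$, so the limits are $m_1,\dots,m_k$.
Far along the sequence, $R$ thus has exactly $k$ vertices, one tending to each $m_i$.
The ray from the origin through that vertex leaves $K$ at a point $a_i(x_i)$ with $x_i\to0$.
Eventually the convex hull of these points contains the origin, and therefore it contains all vertices of $R$. This is a contradiction.

(c) The function $\langle\cdot,m_i\rangle$ attains its maximum on $M$ only at $m_i$.
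The finitely many points in question lie in $M$ and differ from $m_i$.
\end{proof}
Fix such an $\eta<1$ and the corresponding $Q$. They depend only on $k$.
In the rest of this section, the meaning of ``small $\delta$'' and the constants in estimates $O(\delta^p)$ may depend on $k$ and $r$, but not on $y\in B$.
Constants in operation counts are absolute.

\subsection{The inner polygon}
For $1\le i\le k$ and $0\le b\le r$ put
$$\sigma_b=1-\delta(1+2kb),\qquad \tau_{i,b}=2k\delta^2(y_{i,1}+\dots+y_{i,b}).$$
Since $y_{i,1}<\dots<y_{i,r}$, for every real $u$ we have
\begin{equation}\label{Envelope}
\min_{0\le b\le r}(\sigma_b\,\delta u+\tau_{i,b})=\delta u-\delta^2\Big(u+2k\sum_{b=1}^r(u-y_{i,b})^+\Big).
\end{equation}
Group $i$ consists of the points $p_i(\sigma_b,\tau_{i,b})$, $0\le b\le r$.
Put $x_-=\delta/2$ and $x_+=\delta(N+\frac12)$, and add to group $1$ two more points, called guards:
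$$p_1\big(2,\ (\sigma_0-2)x_-\big),\qquad p_1\big(\tfrac12,\ (\sigma_r-\tfrac12)x_++\tau_{1,r}\big).$$
The list $P(y,\delta)$ contains, for $i=1,\dots,k$ in turn, the points of group $i$ in order of decreasing $\sigma$, followed by the point $(1-\eta)m_i$.
It has $N+2k+2$ entries. By keeping prefix sums, it is computed from $y$ and $\delta$ with $O(N)$ arithmetic operations and no branching.

Let $E_i(x)$ be the minimum of $\sigma x+\tau$ over the points $p_i(\sigma,\tau)$ of group $i$, and let $F_i=H\circ E_i$.
For $i\ge2$ the function $E_i$ is given by (\ref{Envelope}).
For small $\delta$ all $\sigma_b$ lie strictly between $\frac12$ and $2$.
Then $E_1$ is given by (\ref{Envelope}) on $[x_-,x_+]$, has slope $2$ to the left of $x_-$, and has slope $\frac12$ to the right of $x_+$.

For small $\delta$ we have $|E_i|\le10\xi$ on $[-4\xi,4\xi]$.
On this interval each $F_i$ is therefore continuous, piecewise smooth and strictly increasing, with $F_i(0)=O(\delta)$ and
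\begin{equation}\label{Slopes}
F_i'(x)\in
\begin{cases}
2\,[1-\theta,1+\theta] & \text{if } i=1,\ x<x_-,\\
\frac12\,[1-\theta,1+\theta] & \text{if } i=1,\ x>x_+,\\
[1-\theta,1+\theta] & \text{otherwise,}
\end{cases}
\end{equation}
wherever the derivative exists.

We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $x,x'=O(\delta)$ and $\delta$ is small, then every listed point outside group $i$ lies strictly to the left of the chord $(i;x,x')$.
\end{itemize}
Indeed, as $\delta\to0$ the chord tends to the line $m_{i-1}m_i$.
Each of these points is either a fixed interior point of $M$, or tends to a point in the relative interior of another side of $M$.

\begin{lemma}\label{Valid}
For small $\delta$, the list $P(y,\delta)$ is the counterclockwise list of vertices of a convex polygon $P$, and $(1-\eta)M\subset P\subset Q$.
\end{lemma}
\begin{proof}
For each listed point we find a line through it with all other listed points strictly on one side.
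For $(1-\eta)m_i$, Lemma \ref{Frame}(c) gives such a line with outer normal $m_i$.

The affine function of a point in group $i$ is the only one attaining the minimum $E_i(x)$ at some $x=\delta u$ with $0\le u\le N+1$.
For the guards take $u=0$ and $u=N+1$.
For the point with index $b$ take $u$ strictly between $y_{i,b}$ and $y_{i,b+1}$, where $y_{i,0}$ and $y_{i,r+1}$ stand for the ends of $I$.
By Lemma \ref{ChordLemma} and $(*)$, the chord $(i;x,F_i(x))$ is the required line.

It remains to check the order. Along group $i$ the chosen $x$ increases, and so does $x'=F_i(x)$. The direction of the chord,
$$\frac1{2+x}(v_i-v_{i-1})+\frac{1+x'}{2+x'}(v_{i+1}-v_i),$$
therefore turns counterclockwise.
The outer normals of these chords tend to the direction of $v_i$, and the directions $v_1,m_1,v_2,m_2,\dots,v_k,m_k$ are in counterclockwise order.
So the normals of all our supporting lines are in counterclockwise order, and the same is true of the vertices.

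The vertices of $(1-\eta)M$ are listed, and they lie in $Q$.
Every other listed point tends to a point $p_i(\sigma,0)$, which is interior to both $K$ and $(1+\eta)M$. This proves the inclusions.
\end{proof}

\subsection{Closing the chain}
\begin{lemma}\label{Closing}
There are $\delta_0,C>0$, depending only on $k$ and $r$, such that for all $y\in B$ and $0<\delta<\delta_0$ the pair $(P(y,\delta),Q)$ is nested and its optimum $\kappa$ is $k$ or $k+1$. Moreover,
$$G(y)>C\delta\ \Longrightarrow\ \kappa=k,\qquad G(y)<-C\delta\ \Longrightarrow\ \kappa=k+1 .$$
\end{lemma}
\begin{proof}
By Lemma \ref{Valid} the pair is nested, and by Lemma \ref{Frame}(b) we have $\kappa\ge k$.

Apply $F_1,\dots,F_k$ in turn to a point of $[-\xi,\xi]$.
By (\ref{Slopes}), all intermediate values have absolute value at most $2.4\xi+O(\delta)<4\xi$.
So $F=F_k\circ\dots\circ F_1$ is defined on $[-\xi,\xi]$.
Again by (\ref{Slopes}), its slope is at least $1.8$ to the left of $x_-$ and at most $0.6$ to the right of $x_+$.
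Hence $F(x)-x$ attains its maximum over $[-\xi,\xi]$ on $[x_-,x_+]$. We claim that
\begin{equation}\label{Criterion}
\kappa=k\quad\Longleftrightarrow\quad F(x)\ge x\ \text{ for some }x\in[x_-,x_+].
\end{equation}

Let $\kappa=k$. By Lemma \ref{Frame}(b), $P$ lies in a polygon with vertices $a_i(x_i)$, where $|x_i|\le\xi$ and $x_0=x_k$.
Lemma \ref{ChordLemma} gives $x_i\le F_i(x_{i-1})$ for $1\le i\le k$.
By monotonicity $x_0=x_k\le F(x_0)$. So the maximum of $F(x)-x$ is nonnegative.

For the converse, take any $x_0\in[x_-,x_+]$.
Put $x_i=F_i(x_{i-1})$ for $1\le i<k$, and $x_k=\min\{x_0,F(x_0)\}$. All these numbers are $O(\delta)$.
Since $x_k\le x_0$, the chords $(i;x_{i-1},x_i)$ cut off $k$ corners of $K$ with disjoint interiors.
The remaining polygon $R$ has vertices $a_0(x_0),\dots,a_k(x_k)$.
It contains $P$ by Lemma \ref{ChordLemma} and $(*)$.
Its vertices lie in $K$ and tend to the points $m_i$, which are interior to $(1+\eta)M$, so $R\subset Q$.
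Thus $\kappa\le k+1$ in all cases. If $F(x_0)\ge x_0$, the first and last vertices coincide and $\kappa=k$.
This proves (\ref{Criterion}).

Finally, let $u\in I$. From $H(w)=w+w^2+O(w^3)$ and (\ref{Envelope}) we get
$$F_i(\delta u)=\delta u+\delta^2\Big(u^2-u-2k\sum_{b=1}^r(u-y_{i,b})^+\Big)+O(\delta^3).$$
For $i\ge2$ this holds for all $u\in[0,N+1]$.
The successive images of $\delta u$ have the form $\delta(u+O(\delta))$, and the bracket is Lipschitz in $u$ on $[0,N+1]$, uniformly in $y$.
Adding the $k$ increments gives
$$F(\delta u)-\delta u=2k\delta^2\big(g_y(u)+O(\delta)\big),\qquad u\in I .$$
Together with (\ref{Criterion}), this proves both implications.
\end{proof}

\section{Deterministic trees}\label{Deterministic}
We use Ben-Or's theorem \cite{BenOr}: there are absolute constants $c_1,c_2>0$ such that an algebraic computation tree deciding membership in a set $W\subset\mathbb{R}^N$ with $\nu$ connected components has depth at least $c_1\log\nu-c_2N$. Square roots are allowed.

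\begin{lemma}\label{DetBound}
If an algebraic computation tree of depth $T$ decides whether $\kappa\le k$ on the pairs of Lemma \ref{Closing}, then $N\log k=O(T+N)$.
\end{lemma}
\begin{proof}
For $\pi\in\Pi$ let $y^\pi$ be obtained by subtracting $\varepsilon$ from every coordinate.
Choose $\varepsilon\in(0,\frac14)$ so small that all $y^\pi$ lie in $D$. By Lemma \ref{NearPermutation}, $G(y^\pi)<0$.
The points of $D$ with two equal coordinates form a compact set, on which $G>0$ by Lemma \ref{Ties}.
So we can fix $\delta\in(0,\delta_0)$ such that $G<-C\delta$ at every $y^\pi$ and $G>C\delta$ on this compact set. Put
$$W=\{y\in D\mid\kappa(P(y,\delta),Q)=k+1\}.$$
By Lemma \ref{Closing}, $W$ contains every $y^\pi$ and meets no hyperplane $y_j=y_{j'}$ with $j\ne j'$.
Any two of the points $y^\pi$ are separated by such a hyperplane. Hence $W$ has at least $|\Pi|$ components.

To decide membership in $W$, test whether $y\in D$, and if so compute $P(y,\delta)$ and run the given tree.
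This takes depth $T+O(N)$. Ben-Or's theorem and (\ref{Count}) complete the proof.
\end{proof}

\section{Randomized trees}\label{Randomized}
Ben-Or's theorem does not cover trees that may err.
For these we perturb the points of $\Pi$ on widely separated scales and examine the dominant monomials of the tested polynomials.
This method is due to Grigoriev, Karpinski, Meyer auf der Heide and Smolensky \cite{GKMS}, and it was extended to computation trees in \cite{GK,Grigoriev}.
Here the order of the scales depends on the point of $\Pi$, so we need a count that does not depend on this order.
We obtain it from the Euler characteristic, which Yao \cite{Yao} used for deterministic trees, and from the deletion--restriction identity in the form given by Huh \cite{Huh}.

\subsection{Full points of a polynomial}
Let $f\ne0$ be a complex polynomial in $y_1,\dots,y_s$.
Given a point $q$ and an ordering of the variables, expand $f$ in powers of the differences $y_j-q_j$.
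Among the monomials that occur, the one with the lexicographically least exponent vector is the \emph{lowest monomial}.
The lowest monomial of a product is the product of the lowest monomials.
\begin{definition}
A point $q\in(\mathbb{C}^*)^s$ is full for $f$ if, for some ordering of the variables, all $s$ exponents of the lowest monomial of $f$ at $q$ are positive.
For $s=0$ the only point is full.
\end{definition}
We need three known facts. The symbol $\chi$ denotes the topological Euler characteristic.
\begin{enumerate}
\item[(F1)] If $U$ is a smooth irreducible closed subvariety of dimension $s$ in a torus $(\mathbb{C}^*)^{s'}$, then $(-1)^s\chi(U)\ge0$ \cite[Theorem 1]{Huh}.
\item[(F2)] If $V'$ is a closed subvariety of a complex variety $V$, then $\chi(V)=\chi(V')+\chi(V\setminus V')$ \cite[Section 4.5]{Fulton}.
\item[(F3)] If a subset of $\mathbb{R}^d$ is defined by polynomial equations of degree at most $2$, then the sum of its Betti numbers is at most $2\cdot3^{d-1}$ \cite{Milnor}.
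\end{enumerate}

\begin{lemma}\label{FullPoints}
If a nonzero polynomial $f$ in $s$ variables is computed from the variables and constants by $\Lambda$ additions, subtractions and multiplications, then it has at most $9^{2s+\Lambda+1}$ full points.
\end{lemma}
\begin{proof}
Put $U(f)=\{y\in(\mathbb{C}^*)^s\mid f(y)\ne0\}$ and $\mu(f)=(-1)^s\chi(U(f))$.
The variety $U(f)$ is smooth and irreducible, and $y\mapsto(y,f(y))$ embeds it as a closed subvariety of $(\mathbb{C}^*)^{s+1}$.
So $\mu(f)\ge0$ by (F1).

We first show that every nonzero $f$ has at most $\mu(f)$ full points, by induction on $s$ and then on the degree.
For $s=0$ both numbers equal $1$. If there is no full point, the claim is $\mu(f)\ge0$.
Otherwise take a full point $q$, let $y_j$ be the first variable in its ordering, and put $z=y_j-q_j$.
Every monomial of $f$ at $q$ contains $z$. So $f=z^bh$, where $b\ge1$ and $z$ does not divide $h$.
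The restriction $h_0$ of $h$ to $z=0$ is a nonzero polynomial in $s-1$ variables.
Since $q_j\ne0$, the set $U(h)$ is the disjoint union of $U(f)$ and a closed copy of $U(h_0)$. By (F2),
\begin{equation}\label{Deletion}
\mu(f)=\mu(h)+\mu(h_0).
\end{equation}
Now let $q'$ be any full point of $f$, with its own ordering, and let $e$ be the exponent vector of the lowest monomial there. There are three cases.
\begin{itemize}
\item If $q'_j\ne q_j$, the lowest monomial of $z$ at $q'$ is $1$, so $q'$ is full for $h$.
\item If $q'_j=q_j$ and $e_j>b$, division by $z^b$ leaves all exponents positive, so $q'$ is full for $h$.
\item If $q'_j=q_j$ and $e_j=b$, the lowest monomial of $h$ contains every variable except $z$. It remains the lowest monomial after the restriction. So $q'$ with its $j$-th coordinate removed is full for $h_0$.
\end{itemize}
Thus $f$ has at most as many full points as $h$ and $h_0$ together. Equation (\ref{Deletion}) completes the induction.

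To bound $\mu(f)$, introduce a variable and an equation of degree at most $2$ for each of the $\Lambda$ operations.
Do the same for the inverses of $y_1,\dots,y_s$ and of the final value.
The solution set is homeomorphic to $U(f)$ and lies in a real space of dimension $2(2s+\Lambda+1)$.
By (F3), $\mu(f)\le9^{2s+\Lambda+1}$.
\end{proof}

\subsection{The hard inputs}
\begin{lemma}\label{RandBound}
If a randomized tree of depth $T$ decides whether $\kappa\le k$ on the pairs of Lemma \ref{Closing}, then $N\log k=O(T+N)$.
\end{lemma}
\begin{proof}
Reduce the error to $1/8$ by taking the majority of a constant number of runs.
Precede each tree by the computation of $P(y,\delta)$, treating both $\delta$ and $y$ as inputs.
Remove divisions by keeping a numerator and a denominator for every value and testing the sign of their product.
We obtain a distribution on trees that test polynomials in $(\delta,y)$ and have depth at most an integer $L$, where $N\le L=O(T+N)$.
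The product of the nonzero polynomials tested on any path has degree at most $L2^L$, which is less than $\Delta=4^L$.

For a small parameter $t>0$ put $\varepsilon_l=t^{\Delta^{N-l}}$, $0\le l\le N$. Then $\varepsilon_{l-1}/\varepsilon_l\to0$ as $t\to0$.
For $\pi\in\Pi$ define the input $X(\pi)$ by
$$\delta=\varepsilon_0,\qquad y_j=\pi_j-\varepsilon_{\pi_j}\quad(j\in J).$$
The input $X(\pi,j)$ differs from it in the single coordinate $y_j=\pi_j+\varepsilon_{\pi_j}$.
For small $t$, Lemma \ref{NearPermutation} gives $G\le-\varepsilon_1/4$ at $X(\pi)$ and $G\ge\varepsilon_{\pi_j}/4$ at $X(\pi,j)$.
By Lemma \ref{Closing}, the correct answer for small $t$ is no at $X(\pi)$ and yes at $X(\pi,j)$.

Order the variables with $\delta$ first, followed by the $y_j$ in order of increasing $\pi_j$.
Expand a nonzero polynomial of degree less than $\Delta$ at the point $(0,\pi)$.
On $X(\pi)$ and on $X(\pi,j)$, the monomial with exponent vector $(e_0,\dots,e_N)$ equals $\pm t^w$, where $w$ has the digits $e_0,\dots,e_N$ in base $\Delta$.
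So for small $t$ the sign of the polynomial is the sign of the term with the lowest monomial.
Consequently, for each tree and each of our inputs, the path followed is the same for all sufficiently small $t$.
Call it the limiting path, and call its answer the limiting answer.

By bounded convergence along a sequence $t\to0$, each limiting answer is wrong with probability at most $1/8$.
By averaging, we can fix one tree whose limiting answers at $X(\pi)$ and $X(\pi,j)$ are both correct for at least three quarters of the pairs $(\pi,j)\in\Pi\times J$.

Let $f_\pi$ be the product of the nonzero polynomials tested on the limiting path of $X(\pi)$.
Let $Z(\pi)$ be the set of $j\in J$ such that $y_j-\pi_j$ is absent from the lowest monomial of $f_\pi$ at $(0,\pi)$.
If $j\in Z(\pi)$, this variable is absent from the lowest monomial of every factor.
Then $X(\pi,j)$ has the same limiting path as $X(\pi)$, and one of the two answers is wrong.
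So the average size of $Z(\pi)$ is at most $N/4$, and at least half of the points $\pi$ have $|Z(\pi)|\le N/2$.

Classify these points by the limiting path of $X(\pi)$, by the set $Z(\pi)$, and by the values $\pi_j$ for $j\in Z(\pi)$.
There are at most $3^L$ paths and $2^N$ sets, and each coordinate of $\pi$ has $k$ possible values.
So some class $\Pi'$ satisfies
\begin{equation}\label{Class}
|\Pi'|\ge\frac{|\Pi|}{2\cdot3^L\,2^N k^{N/2}} .
\end{equation}
Let $f$ and $Z$ be the polynomial and the set common to this class.
In $\delta f$, substitute the common values for the variables $y_j$, $j\in Z$, and substitute $y_0-1$ for $\delta$, where $y_0$ is a new variable.
Call the result $f^*$.

For $\pi\in\Pi'$, the lowest monomial of $\delta f$ at $(0,\pi)$ contains none of the variables indexed by $Z$ and contains all the others.
It therefore survives the substitution and remains lowest.
Hence $f^*\ne0$, and the point $\big(1,(\pi_j)_{j\notin Z}\big)$ is full for $f^*$.
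These points are distinct for distinct $\pi\in\Pi'$.
The polynomial $f^*$ has at most $N+1$ variables and is computed by $O(L)$ operations.
So $|\Pi'|\le2^{O(L)}$ by Lemma \ref{FullPoints}.
With (\ref{Count}) and (\ref{Class}), this gives $k^{N/2}\le2^{O(L)}$, as required.
\end{proof}

\section{The result}\label{Result}
\begin{theorem}
There are absolute constants $c>0$ and $k_0$ such that the following holds for all $k\ge k_0$ and $n\ge6k$.
Deciding whether $\kappa(P,Q)\le k$ for nested pairs with at most $n$ vertices requires depth at least $c\,n\log k$, both on algebraic computation trees and on randomized trees.
This remains true when $Q$ is a fixed $2k$-gon and $\kappa(P,Q)$ is promised to be $k$ or $k+1$.
\end{theorem}
\begin{proof}
Take $r=\lfloor(n-4k-2)/k\rfloor\ge1$ and $N=kr$.
The pairs of Lemma \ref{Closing} have $N+4k+2\le n$ vertices and satisfy the promise. Also $n<N+5k+2\le7N$.
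By Lemmas \ref{DetBound} and \ref{RandBound}, in both models the depth satisfies $T\ge c'N\log k-c''N$ with absolute constants $c',c''>0$.
Choose $k_0\ge3$ with $c'\log k_0\ge2c''$. Then $T\ge(c'/14)\,n\log k$.
\end{proof}

For bounded $k$ the algorithm of \cite{ABOSY} takes linear time, and for growing $k$ the theorem shows that its running time $O(n\log k)$ is optimal.
The choice $k=\lfloor n/6\rfloor$ shows that the $O(n\log n)$ bound of \cite{Wang} for simple polygons is optimal too.
These statements concern the algebraic models of Section \ref{Definitions}.
They do not cover machines with a floor operation, and the randomized bound is proved only for trees without square roots.

\end{document}
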